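\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\K}{\mathcal K}

\title{Extending edge-precolourings that use few colours locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Properly precolour an arbitrary set of edges in a graph of maximum degree $\Delta$, so that at most $d$ colours occur within distance $3$ of each precoloured edge. We prove that the precolouring extends to the whole graph when the palette has $\Delta+d$ colours. This palette size is best possible for every $d$. In particular, with $\Delta+1$ colours it is enough that edges of different colours be at distance at least $4$, while edges of the same colour need only be disjoint. This contains a theorem of Berge and Fournier and also a theorem of Gir\~ao and Kang, who needed distance $9$ between all precoloured edges. We also reach distance $3$, the value conjectured by Albertson and Moore, unless the graph contains a particular kind of cycle. The conjecture remains open in that case.
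\end{abstract}

\section{Introduction}

A league must be timetabled in few rounds, but some fixtures have already been promised to particular rounds. How much can such promises cost? With teams as vertices, fixtures as edges and rounds as colours, this asks how large a palette guarantees that a partial edge-colouring can be completed.

If nothing has been promised, the answer comes from the theorem of Vizing~\cite{Viz64} and Gupta~\cite{Gup74}: a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$ has a proper $(\Delta+\mu)$-edge-colouring. The central question on edge-precolouring is how far apart the precoloured edges must be for this palette to remain sufficient. Here the distance between two edges is the least length of a path from an end of one to an end of the other.

Albertson and Moore~\cite{AlMo01} conjectured that distance $3$ is enough in simple graphs. Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni~\cite{EGHKPS18} conjectured that distance $2$ is enough in all multigraphs. Distance $1$ is not enough, even if only two colours are prescribed~\cite{EGHKPS18,Pul15}, although Berge and Fournier~\cite{BeFo91} showed that a matching precoloured with a single colour always extends. Gir\~ao and Kang~\cite{GiKa19} were the first to show that some constant distance works. They obtained $9$ in general, and $5$ in the absence of $5$-cycles. Cao, Chen, Jing, Qi and Shan~\cite{CCJQS22} obtained $3$ when $\mu\ge2$. Their proof rests on the Goldberg--Seymour theorem, which gives no information when $\mu=1$. For general simple graphs we know of no published value below $9$.

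These questions descend from vertex-precolouring. Albertson~\cite{Alb98} showed that one colour beyond the chromatic number is enough to extend any precolouring of vertices at pairwise distance at least $4$. Albertson and Moore~\cite{AlMo99} went on to study how many extra colours are needed when whole subgraphs are precoloured. The difficulty in the edge version is that the colour which these arguments hold in reserve has already been spent on Vizing's theorem.

Our main result applies to an arbitrary set of precoloured edges. It replaces the usual separation hypothesis by a bound on the number of colours that occur close together.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $G$ be a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$, and let a set $P$ of its edges be properly precoloured from $\K=[\Delta+\mu+d-1]$. Suppose that for each $g\in P$ the edges of $P$ at distance at most $3$ from $g$, including $g$, carry at most $d$ colours. Then the precolouring extends to a proper edge-colouring of $G$ from $\K$.
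\end{theorem}

\noindent
For simple graphs the palette cannot be made smaller, for any $\Delta>d\ge1$. To see this, adapt an example from~\cite{EGHKPS18}: attach $d$ pendant edges, precoloured $1,\dots,d$, to each leaf of $K_{1,\Delta}$. The edges of the star then need $\Delta$ further colours.

The case $d=1$ is a common strengthening of the theorem of Berge and Fournier and both theorems of Gir\~ao and Kang.

\begin{corollary}\label{cor:four}
Let $G$ be a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$. A matching precoloured from $[\Delta+\mu]$ extends to a proper $(\Delta+\mu)$-edge-colouring of $G$ whenever any two of its edges with different colours are at distance at least $4$.
\end{corollary}

The idea of the proof is to profit from the failure of Vizing's recolouring argument. That argument fails when a Kempe chain runs into an edge precoloured $\alpha$. We then recolour the chain as far as possible and uncolour its last edge. The number of coloured edges stays the same, but a neighbour of the precoloured edge now misses $\alpha$. We show that the next fan can be built without destroying any missing colour of this kind. Their number therefore increases with each failure, and so the failures must stop.

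Several ingredients are borrowed. The fan count is Vizing's, cf.~\cite{SSTF12}. Using a distinguished colour only as a last resort is the idea behind~\cite{BeFo91}. Christiansen~\cite{Chr23} combined truncated chains with a potential function to prove the local form of Vizing's theorem. The new ingredient here is a potential that rewards a vertex for missing the colours prescribed at its neighbours.

A refinement of the method reaches distance $3$. Call a precoloured edge \emph{plain} if all other precoloured edges are at distance at least $3$ from it and no vertex of degree $\Delta$ is adjacent to both of its ends. Call a cycle $v_1\cdots v_\ell$ \emph{mixed} if each $v_i$ has degree $\Delta$ and is adjacent to an end of a precoloured edge $g_i$ that is not plain, where $g_i$ and $g_{i+1}$ have different colours for all $i$ (indices modulo $\ell$).

\begin{theorem}\label{thm:three}
Let $G$ be a simple graph of maximum degree $\Delta$, with a matching precoloured from $\K=[\Delta+1]$ so that edges of different colours are at distance at least $3$. If there is no mixed cycle, then the precolouring extends to a proper edge-colouring of $G$ from $\K$.
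\end{theorem}

\noindent
In particular, a counterexample to the conjecture of Albertson and Moore would need two differently coloured edges at distance exactly $3$, each lying in a triangle whose third vertex has degree $\Delta$. We have not been able to remove the hypothesis on mixed cycles. So we do not settle that conjecture, nor the stronger one of Edwards et al.

\section{Proofs}

We begin with notation and three lemmas used in both proofs. Fix a multigraph $G$, a palette $\K$ with $|\K|\ge\Delta+\mu$, and a proper precolouring that does \emph{not} extend. Let $H$ be obtained from $G$ by deleting the precoloured edges. From now on, edges and neighbours are those of $H$ unless we say otherwise, but degrees and distances are measured in $G$.

For a vertex $v$, let $B(v)$ be the set of colours on the precoloured edges at $v$. Let $W(v)$ be the union of the sets $B(u)$ over all neighbours $u$ of $v$. We call the colours of $W(v)$ \emph{wanted} at $v$.

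A \emph{partial extension} is a proper colouring $\varphi$ of some edges of $H$ from $\K$ in which no edge at a vertex $v$ has a colour from $B(v)$. A colour is \emph{free} at $v$ if it is neither in $B(v)$ nor on an edge at $v$. We write $F_\varphi(v)$, or just $F(v)$, for the set of free colours. If $v$ meets $h(v)$ uncoloured edges, then
\begin{equation}\label{eq:free}
|F(v)|=|\K|-\deg_G(v)+h(v)\ge|\K|-\Delta+h(v).
\end{equation}
A partial extension is \emph{maximum} if it colours as many edges as possible. It then has an uncoloured edge, and no colour is free at both ends of an uncoloured edge. Its \emph{$\gamma\delta$-graph} is the spanning subgraph formed by the edges coloured $\gamma$ or $\delta$.

A \emph{snag} is a triple $(x,y,\alpha)$ such that an uncoloured edge joins $x$ to $y$ and $\alpha\in F(x)\cap B(y)$. Note that $\alpha$ is then both free and wanted at $x$. For a vertex set $A$, we put
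\[
w_A(\varphi)=\sum_{v\in A}|F_\varphi(v)\cap W(v)|.
\]

\begin{lemma}\label{lem:path}
Let $\varphi$ be maximum, let $e$ be an uncoloured edge joining $x$ to $z$, and let $\gamma\in F(x)\setminus B(z)$ and $\delta\in F(z)$. Suppose that the component $Q$ of $z$ in the $\gamma\delta$-graph avoids $x$. Then $Q$ is a path from $z$ to another vertex $y'$. Let its last edge $e'$ join $x'$ to $y'$ and have colour $\beta'$, and write $\{\gamma,\delta\}=\{\alpha',\beta'\}$.

Uncolour $e'$, interchange $\gamma$ and $\delta$ on the rest of $Q$, and give $e$ the colour $\gamma$. The result is a maximum partial extension with snag $(x',y',\alpha')$. Its sets of free colours arise from those of $\varphi$ by deleting $\gamma$ at $x$ and $\delta$ at $z$, and then adding $\alpha'$ at $x'$ and $\beta'$ at $y'$.
\end{lemma}

\begin{proof}
By maximality, $\gamma$ is not free at $z$. As $\gamma\notin B(z)$, the vertex $z$ meets an edge coloured $\gamma$, and it meets none coloured $\delta$. So $Q$ is a path with at least one edge and with $z$ as an end. If $\alpha'$ were free at $y'$, we could interchange the two colours on all of $Q$ and then colour $e$ with $\gamma$, contrary to maximality. No edge at $y'$ is coloured $\alpha'$, so $\alpha'\in B(y')$.

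The stated recolouring keeps the number of coloured edges. If $x'\ne z$, then $x$ gains the colour $\gamma$, $z$ gains $\delta$, $x'$ loses $\alpha'$ and $y'$ loses $\beta'$, while every other vertex sees the same colours as before. If $x'=z$, then $\beta'=\gamma$ and $\alpha'=\delta$, and we have just moved $\gamma$ from $e'$ to $e$. The conclusion holds in both cases.
\end{proof}

Next let $\varphi$ be maximum and let $e_0$ be an uncoloured edge joining $x$ to $z_0$. Suppose that for each neighbour $z$ of $x$ we have chosen a set $U(z)\subseteq F(z)\setminus B(x)$ of \emph{usable} colours. A \emph{fan} at $x$ is a sequence $(e_0,z_0,\dots,e_p,z_p)$, $p\ge0$, in which the vertices $z_i$ are distinct, $e_i$ joins $x$ to $z_i$, and $\varphi(e_i)\in U(z_{i-1})$ for $1\le i\le p$.

To \emph{shift} the fan is to give $e_{i-1}$ the colour $\varphi(e_i)$ for $1\le i\le p$ and to leave $e_p$ uncoloured. This produces another maximum partial extension. The set $F(x)$ is unchanged, and the only free colours lost are one usable colour at each of $z_0,\dots,z_{p-1}$.

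Write $Z$ for the set of last vertices of fans. By shifting and using maximality, we see that
\begin{equation}\label{eq:disjoint}
F(x)\cap F(z)=\emptyset\qquad\text{for all }z\in Z.
\end{equation}

\begin{lemma}\label{lem:fan}
Suppose that $|U(z)|\ge\mu$ for all $z\in Z$, and let $\gamma\in F(x)$. Then there are a fan, with last vertex $z$ say, and a colour $\delta\in U(z)$ such that, after the fan is shifted, $x$ and $z$ lie in different components of the $\gamma\delta$-graph.
\end{lemma}

\begin{proof}
Let $z\in Z$ and $c\in U(z)$. By~\eqref{eq:disjoint}, and since $c\notin B(x)$, some edge at $x$ has colour $c$. Its other end is in $Z$, because it either lies on a given fan ending at $z$ or extends that fan. As $e_0$ is uncoloured, at most $\mu|Z|-1$ coloured edges join $x$ to $Z$. But $\sum_{z\in Z}|U(z)|\ge\mu|Z|$, so some colour $\delta$ is usable at two vertices of $Z$. By~\eqref{eq:disjoint}, $\delta\ne\gamma$.

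The component $C$ of $x$ in the $\gamma\delta$-graph is a path with $x$ as an end. A vertex of $C$ at which $\delta$ is free must be its other end. So some fan ends at a vertex $z\notin C$ with $\delta\in U(z)$. Take a shortest such fan.

No edge of this fan has colour $\gamma$. If none has colour $\delta$, then shifting leaves the $\gamma\delta$-graph unchanged. Otherwise $\varphi(e_i)=\delta$ for exactly one $i$. Then $z_i\in C$, and also $z_{i-1}\in C$ because the fan is shortest. Shifting replaces $e_i$ by $e_{i-1}$ in the $\gamma\delta$-graph, and both edges have their ends in $C$. In either case the component of $z$ is unchanged and avoids $x$.
\end{proof}

\begin{lemma}\label{lem:snag}
Some maximum partial extension has a snag.
\end{lemma}

\begin{proof}
Take any maximum partial extension and an uncoloured edge at a vertex $x$, and put $U(z)=F(z)\setminus B(x)$. If there are $z\in Z$ and $\alpha\in F(z)\cap B(x)$, then shifting a fan that ends at $z$ creates the snag $(z,x,\alpha)$. Otherwise~\eqref{eq:free} gives $|U(z)|\ge\mu$ for all $z\in Z$. Choose $\gamma\in F(x)$ and shift the fan provided by Lemma~\ref{lem:fan}. If its last vertex $z$ has $\gamma\in B(z)$, then $(x,z,\gamma)$ is a snag. If not, Lemma~\ref{lem:path} produces one.
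\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the precolouring does not extend, and write $w=w_{V(G)}$. By Lemma~\ref{lem:snag}, we may choose a maximum partial extension $\varphi$ with a snag $(x,y,\alpha)$ so that $w(\varphi)$ is as large as possible. Let $g$ be the precoloured edge at $y$ with colour $\alpha$. If $z$ is $x$ or a neighbour of $x$, then each colour of $W(z)$ occurs on a precoloured edge at distance at most $3$ from $g$. Hence
\begin{equation}\label{eq:few}
|W(z)\cup\{\alpha\}|\le d .
\end{equation}

Consider fans at $x$ that start with the uncoloured edge to $y$, where $U(z)=F(z)\setminus W(z)$. This choice is allowed because $B(x)\subseteq W(z)$. Let $z\in Z$. By~\eqref{eq:disjoint} we have $\alpha\notin F(z)$, so~\eqref{eq:few} gives $|F(z)\cap W(z)|\le d-1$. By~\eqref{eq:free} we have $|F(z)|\ge\mu+d-1$, and therefore $|U(z)|\ge\mu$. Also $|F(x)|\ge\mu+d>|W(x)|$, so there is a colour $\gamma\in F(x)\setminus W(x)$.

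Shift the fan provided by Lemma~\ref{lem:fan}, and let $z$ and $\delta$ be as in that lemma. Usable colours are not wanted, so the shift does not decrease $w$. Since $\gamma\notin W(x)$, we have $\gamma\notin B(z)$, and we may apply Lemma~\ref{lem:path}. It deletes the free colours $\gamma$ at $x$ and $\delta$ at $z$, neither of which is wanted there. It adds the free colour $\alpha'$ at $x'$, which is wanted there. We obtain a maximum partial extension with a snag and a larger value of $w$, a contradiction.
\end{proof}

The distance hypothesis was used only to obtain~\eqref{eq:few}. So the same proof shows that $\Delta+\mu+r$ colours suffice for every proper precolouring in which $|W(v)|\le r$ for all $v$.

At distance $3$ with $\Delta+1$ colours, a fan can stop at a vertex whose only free colour is wanted. We deal with this in two ways. Near a plain edge, we put the centre of the fan on the precoloured edge itself. Elsewhere we move the centre to the vertex that stopped the fan, as in the standard proof of Fournier's theorem~\cite{Fou73} on graphs whose vertices of maximum degree induce a forest.

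\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that the precolouring does not extend. By the distance hypothesis,
\begin{equation}\label{eq:one}
|B(v)\cup W(v)|\le1\qquad\text{for every vertex }v.
\end{equation}
Let $S$ be the set of ends of plain edges, and let $L$ be the set of neighbours of vertices of $S$. The definition of a plain edge gives the following facts.
\begin{itemize}
\item If $t\in L$, then $B(t)=\emptyset$, and every neighbour $v$ of $t$ with $B(v)\ne\emptyset$ lies in $S$. In particular, no colour is wanted at a vertex of $S$.
\item A vertex of $L$ of degree $\Delta$ has exactly one neighbour in $S$.
\end{itemize}
Let $N$ be the set of vertices $v\notin L$ with $W(v)\ne\emptyset$. Each vertex of $N$ is adjacent to an end of a precoloured edge that is not plain and carries its wanted colour. For every snag $(x,y,\alpha)$, either $x\in N$, or $x\in L$ and $y\in S$.

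Using Lemma~\ref{lem:snag}, choose a maximum partial extension $\varphi$ and a snag $(x,y,\alpha)$ of it as follows. First maximise $w_N(\varphi)$. Subject to that, take $x\in L$ if possible. Subject to that, maximise $w_L(\varphi)$. Call any such choice \emph{optimal}.

\begin{claim}\label{cl:light}
In an optimal choice, $x\in L$.
\end{claim}

Suppose that $x\in N$. Put $\varphi_1=\varphi$, $x_0=y$ and $x_1=x$. We construct maximum partial extensions $\varphi_i$ and vertices $x_i\in N$, for all $i\ge1$, with the following properties: $w_N(\varphi_i)\ge w_N(\varphi)$, the edge $x_{i-1}x_i$ is uncoloured in $\varphi_i$, and the colour $\alpha_i$ wanted at $x_i$ is free there.

Given $\varphi_i$, note that $B(x_i)=\emptyset$ by~\eqref{eq:one}. Consider fans at $x_i$ that start with $x_ix_{i-1}$, where $U(z)=F(z)\setminus W(z)$ if $z\in N$ and $U(z)=F(z)$ otherwise. Shifting such a fan does not decrease $w_N$.

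Assume first that $U(z)\ne\emptyset$ for all $z\in Z$. By~\eqref{eq:free} there is a colour $\gamma\in F(x_i)\setminus\{\alpha_i\}$. It is not wanted at $x_i$, so it is not in $B(z)$ for any neighbour $z$. Lemmas~\ref{lem:fan} and~\ref{lem:path} then give a maximum partial extension $\varphi'$ with a snag $(x',y',\alpha')$ and $w_N(\varphi')\ge w_N(\varphi)$. The inequality is strict if $x'\in N$, and otherwise $x'\in L$. Both cases contradict optimality.

So $U(z)=\emptyset$ for some $z\in Z$. By~\eqref{eq:free} and~\eqref{eq:one}, we have $z\in N$, and $F(z)=W(z)$ consists of a single colour. Moreover, $z$ has degree $\Delta$ and meets no uncoloured edge, so $z\ne x_{i-1}$. By~\eqref{eq:disjoint}, the colour wanted at $z$ is not $\alpha_i$. Put $x_{i+1}=z$, and obtain $\varphi_{i+1}$ by shifting a fan that ends at $z$.

Now $x_2x_3x_4\cdots$ is an infinite walk that never immediately reverses. Its vertices lie in $N$ and have degree $\Delta$, and consecutive vertices want different colours. The first repetition of a vertex closes a mixed cycle. This contradiction proves the claim.

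\begin{claim}\label{cl:step}
Let $\psi$ with snag $(u,s,\alpha)$ be optimal, and let $\gamma\in F_\psi(s)$. Then there are a neighbour $t\ne u$ of $s$ of degree $\Delta$ and an optimal choice $\psi'$ with snag $(u',s',\alpha')$ such that
\begin{enumerate}
\item[(i)] $\alpha'\in\{\alpha,\gamma\}$, and the other colour of this pair is free at $s'$ in $\psi'$;
\item[(ii)] some component of the $\alpha\gamma$-graph of $\psi$ is a path from $t$ to $s'$ that avoids $s$ and has last edge $u's'$;
\item[(iii)] the $\alpha\gamma$-graph of $\psi'$ arises from that of $\psi$ by adding $st$ and deleting $u's'$.
\end{enumerate}
\end{claim}

By Claim~\ref{cl:light}, $s\in S$. So $B(s)=\{\alpha\}$, and every neighbour $z$ of $s$ lies in $L$ and has $B(z)=\emptyset$ and $W(z)=\{\alpha\}$. Consider fans at $s$ that start with $su$, where $U(z)=F(z)\setminus\{\alpha\}$. Shifting such a fan decreases neither $w_N$ nor $w_L$.

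If $U(z)\ne\emptyset$ for all $z\in Z$, apply Lemmas~\ref{lem:fan} and~\ref{lem:path} with the colour $\gamma$. No vertex loses a free colour that it wants. The new snag $(x',y',\alpha')$ increases $w_N$ if $x'\in N$, and increases $w_L$ if $x'\in L$. This contradicts optimality.

Hence some $t\in Z$ has $F(t)=\{\alpha\}$. By~\eqref{eq:free}, $t$ has degree $\Delta$ and $t\ne u$. Shift a fan that ends at $t$. No edge at $s$ has colour $\alpha$ or $\gamma$, so the $\alpha\gamma$-graph is unchanged and $s$ is isolated in it. Apply Lemma~\ref{lem:path} to the edge $st$, with $x=s$, $z=t$ and $\delta=\alpha$. We obtain $\psi'$ and a snag $(u',s',\alpha')$ satisfying (i)--(iii). One free wanted colour is deleted at $t\in L$ and one is added at $u'$, and no other is lost. If $u'\in N$, then $w_N$ has increased, which is impossible. So $u'\in L$, and the new choice is optimal. This proves the claim.

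\medskip

Start from an optimal choice $\psi_0$ with snag $(u_0,s_0,\alpha)$, and fix a colour $\gamma$ that is free at $s_0$. By (i), we can apply Claim~\ref{cl:step} indefinitely with the same unordered pair $\{\alpha,\gamma\}$. This gives optimal choices $\psi_i$ with uncoloured edges $u_is_i$, and neighbours $t_i\ne u_i$ of $s_i$, for all $i\ge0$. Since $t_i$ has degree $\Delta$, its only neighbour in $S$ is $s_i$.

Let $R$ be the set of $s\in S$ with $B(s)\subseteq\{\alpha,\gamma\}$, and let $J_i$ be the $\alpha\gamma$-graph of $\psi_i$. Each $s_i$ lies in $R$, and each vertex of $R$ has degree at most $1$ in $J_i$. By (iii), the graph $J=J_i-R$ does not depend on $i$. By (ii), $s_{i+1}\ne s_i$, and some component $Q_i$ of $J$ is a path with ends $t_i$ and $u_{i+1}$. These ends are distinct, because $u_{i+1}$ is a neighbour of $s_{i+1}$ and $t_i$ is not.

As $R$ is finite, there is a least $j$ such that $s_j=s_i$ for some $i<j$, and then $j\ge i+2$. By (iii) and the minimality of $j$, the edge $s_it_i$ belongs to each of $J_{i+1},\dots,J_{j-1}$. It is the only edge of $J_{j-1}$ at $s_i=s_j$, so (ii) gives $u_j=t_i$. Thus $Q_{j-1}=Q_i$, and comparing the other ends gives $t_{j-1}=u_{i+1}$. This vertex is a neighbour of $s_{i+1}$, and its only neighbour in $S$ is $s_{j-1}$. So $s_{j-1}=s_{i+1}$, and the minimality of $j$ forces $j-1=i+1$. But then $t_{i+1}=u_{i+1}$, a contradiction.
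\end{proof}

\end{document}
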